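# A short proof of well-posedness for the Navier–Stokes equations in a half plane with a measure as initial vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Abe's theorem that the no-slip Navier–Stokes equations in a half plane are well posed when the initial vorticity is a finite measure with small atomic part. The endpoint linear estimates follow from the fact that the Poisson kernel has mass one, and the solution comes from a single contraction for the vorticity. An energy identity then gives global continuation, and uniqueness with no smallness condition on the competing solution.

## 1. Introduction

### The theorem

Let $H=\{x\in\mathbb R^2:x_2>0\}$. We write $\|\cdot\|_q$ for the norm of $L^q(H)$, and
$$\nabla^\perp=(\partial_2,-\partial_1),\qquad u^\perp=(-u_2,u_1),\qquad \operatorname{curl}u=\partial_1u_2-\partial_2u_1 .$$
The subscript $\sigma$ denotes divergence-free fields with zero normal trace. Let $M=C_0(\overline H)^*$ be the space of finite measures, with total variation norm $\|\cdot\|$. The atomic part of $\mu\in M$ is $\mu_{\rm pp}$.

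Let $\mathbb P$ be the Helmholtz projection, $S(t)$ the no-slip Stokes semigroup, and $K$ the Biot–Savart operator:
$$K\mu(x)=\int\nabla_x^\perp D(x,y)\,\mu(dy),\qquad D(x,y)=\frac1{2\pi}\log\frac{|x-(y_1,-y_2)|}{|x-y|}.$$
The one-dimensional heat and Poisson kernels are
$$g_t(a)=(4\pi t)^{-1/2}e^{-a^2/4t},\qquad P_s(a)=\frac{s}{\pi(a^2+s^2)} .$$

The initial velocity is a field $u_0\in L^{2,\infty}_\sigma$ with $\operatorname{curl}u_0=\mu\in M$. Any part of $\mu$ on $\partial H$ is annihilated by $K$, so we discard it. The tangential trace of $u_0$ and the normalized initial vorticity are
$$b=\int P_{y_2}(\cdot-y_1)\,\mu(dy)\in L^1(\mathbb R),\qquad \tilde\mu=\mu-b(x_1)\,dx_1\otimes\delta_0(dx_2).$$
As in [1, (1.15)–(1.16)], weak-$*$ continuity of the vorticity at $t=0$ refers to $\tilde\mu$.

Put $W_t\mu=\operatorname{curl}S(t)K\mu$ and $N_tf=-\operatorname{curl}S(t)\mathbb Pf^\perp$. The integral forms of the equations are
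$$u(t)=S(t)u_0-\int_0^tS(t-s)\mathbb P(u\cdot\nabla u)(s)\,ds,\tag{1}$$
$$\omega(t)=W_t\mu+\int_0^tN_{t-s}(\omega u)(s)\,ds,\qquad u=K\omega .\tag{2}$$
A *solution on $[0,T]$* is a pair $(\omega,u)$ satisfying (1), (2) and the following conditions. The right endpoint is omitted when $T=\infty$.

- **(A)** The maps $\omega:[0,T]\to M$ and $u:[0,T]\to L^{2,\infty}$ are bounded and weak-$*$ continuous, with $\omega(0)=\tilde\mu$ and $u(0)=u_0$.
- **(B)** For $1<q\le\infty$ and $2<p\le\infty$, the maps $t^{1-1/q}\omega:(0,T]\to L^q$ and $t^{1/2-1/p}u:(0,T]\to L^p$ are bounded and continuous.

**Theorem** (Abe [1, Theorems 1.1 and 1.2]). *There is an absolute constant $\delta>0$ with the following properties.*

*(i) If $\|\mu_{\rm pp}\|\le\delta$, then for every $T<\infty$ there is exactly one solution on $[0,T]$. If $\mu$ has no atoms, the maps in (B) tend to zero as $t\to0$. If $\mu\in L^1$ and $b=0$, then $\omega(t)\to\mu$ in $L^1$ and $u(t)\to u_0$ in $L^{2,\infty}$ as $t\to0$.*

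*(ii) If $\|\mu\|\le\delta$, the same holds with $T=\infty$.*

### Previous work

In the whole plane, well-posedness for small atomic part is due to Giga, Miyakawa and Osada [9]; see also Kato [11]. Gallagher and Gallay [6] removed the smallness condition.

In the half plane, Abe's proof uses Solonnikov's Green tensor, the pointwise bounds on its derivatives, and Solonnikov's $L^\infty$ estimate for $S(t)\mathbb P\partial$. It iterates on $\omega$, $u$ and $\nabla u$ together and then improves the regularity. Global existence is imported from a separate theorem on bounded data with finite Dirichlet integral.

The simplest linear theory I know of is that of Dalibard and Gallay [4]. Building on [1, 12, 13], they write the kernel of $W_t$ in the form (6) below. They estimate it pointwise using the asymptotics of the Faddeeva function. Their nonlinear theorem, like that of Wang, Yue and Zhang [14], treats a single point vortex of arbitrary strength. For general measures both papers refer to [1].

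### What is new

The theorem and the formula (6) are known. The proof below is simpler than that of [1], even when the latter is combined with [4], in four respects.

1. **No spatial decay estimate for the kernel is needed.** In the right variables, derivatives fall only on Gaussians. Minkowski's inequality and $\|P_s\|_{L^1}=1$ then give all the endpoint bounds.
2. **There is one contraction, for one scalar unknown.** It yields all the bounds in (A) and (B), with no velocity iteration and no regularity bootstrap.
3. **The behaviour at $t=0$ needs only dominated convergence and Green's formula.**
4. **No nonlinear existence theorem is imported** for the global statement.

Sections 2–4 prove [1, Theorem 1.1] with uniqueness among small solutions. That is also the scope of the uniqueness argument in the arXiv version of [1, Proposition 5.2], which applies the smallness bound of the constructed solution to both competitors. Section 5 proves uniqueness in the whole class (A), (B), as the theorem asserts. Section 6 proves global existence.

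Several ideas are borrowed. The reduction to the heat equation in Lemma 2 is Ukai's [13]. The time-weighted norms and the role of atoms come from [9, 11]. Energy estimates after subtracting a background flow are standard; see [7], and [8] for a logarithmic version. A cancellation between the linear flow and the remainder, in the spirit of Lemma 5, is used to construct planar self-similar solutions in [10]; see also [2].

## 2. Classical tools

Constants $C,C_0,C_1,C_2$ depend at most on Lebesgue exponents. Constants $C_*$ may also depend on the solutions and the time interval under consideration.

We use Ladyzhenskaya's inequality $\|v\|_4^4\le C\|v\|_2^2\|\nabla v\|_2^2$ and the Hardy–Littlewood–Sobolev (HLS) inequality. In one dimension, HLS says that convolution with $|t|^{\alpha-1}$ maps $L^r$ to $L^q$ when $1<r<q<\infty$ and $1/q=1/r-\alpha$.

**The Biot–Savart law.** The field $K\mu$ is the planar Biot–Savart field of the odd extension of $\mu$. It is therefore divergence-free and tangent to $\partial H$, and its curl in $H$ is $\mu$. The usual planar estimates give
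$$\begin{gathered}\|K\mu\|_{L^{2,\infty}}\le C\|\mu\|,\qquad \|K\omega\|_p\le C\|\omega\|_q\quad(1<q<2,\ \tfrac1p=\tfrac1q-\tfrac12),\\ \|K\omega\|_\infty\le C\|\omega\|_{4/3}^{2/3}\|\omega\|_\infty^{1/3},\qquad \|\nabla K\omega\|_2=\|\omega\|_2 .\end{gathered}\tag{3}$$

A field in $L^{4/3}_\sigma+L^4_\sigma\supset L^{2,\infty}_\sigma$ is *determined by its curl*. Indeed, if the curl vanishes, extend the first component evenly and the second oddly. The result is harmonic and lies in $(L^{4/3}+L^4)(\mathbb R^2)$, so it is zero. In particular $u_0=K\mu$.

If $\psi\in C^1(\overline H)$ is bounded and $\nabla\psi\in L^{4/3}\cap L^4$, then
$$\langle K\mu,\nabla^\perp\psi\rangle=\langle\tilde\mu,\psi\rangle .\tag{4}$$
For $\mu=\delta_y$ this is Green's formula, because $-\Delta_xD=\delta_y$, $\partial_{x_2}D=P_{y_2}(x_1-y_1)$ on $\partial H$, and $\nabla_xD=O(|x|^{-2})$ at infinity. The general case follows by Fubini's theorem, since $K\delta_y$ is bounded in $L^{4/3}+L^4$ uniformly in $y$.

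**The Stokes semigroup.** We use only the classical facts that define it [3, 5]. Let $1<r<\infty$.

- The projection $\mathbb P:L^r\to L^r_\sigma$ is bounded, and its kernel consists of the gradients in $L^r$.
- The operator $\mathbb P\Delta$, with domain $W^{2,r}\cap W^{1,r}_0\cap L^r_\sigma$, generates a bounded analytic $C_0$-semigroup $S(t)$ on $L^r_\sigma$.
- The operators $S(t)\mathbb P$ are consistent for different $r$, and those on $L^r$ and $L^{r'}$ are adjoint to each other.

In particular $S(1)\mathbb P:L^r\to W^{2,r}$ is bounded. Since $W^{2,4}\subset W^{1,\infty}$, scaling gives
$$\|\nabla S(t)\mathbb Pf\|_{4/3}\le Ct^{-1/2}\|f\|_{4/3},\qquad \|\nabla S(t)\mathbb Pf\|_\infty\le Ct^{-3/4}\|f\|_4 .\tag{5}$$
The same bounds hold for $N_tf$, which is continuous in $t>0$ in the respective norms.

## 3. The linear problem

Set $d_t(a,z)=g_t(a-z)-g_t(a+z)$, so that $G_t(x,y)=g_t(x_1-y_1)\,d_t(x_2,y_2)$ is the Dirichlet heat kernel of $H$. Define
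$$k_t=G_t-R_t,\qquad R_t(x,y)=-2\int_0^{y_2}g_t'(x_2+y_2-s)\,(g_t*P_s)(x_1-y_1)\,ds .\tag{6}$$

**Lemma 1.** *Let $1\le q\le\infty$, $j\in\{0,1\}$ and $y\in H$. Then $t\mapsto\nabla_y^jk_t(\cdot,y)$ is continuous from $(0,\infty)$ to $L^q$, and*
$$\|\nabla_y^jk_t(\cdot,y)\|_q\le Ct^{1/q-1-j/2}.$$

*Proof.* This is clear for $G_t$. Differentiating $R_t$ in $y$ puts one more derivative on one of the two Gaussians. The derivative $\partial_{y_2}$ also produces the endpoint term $-2g_t'(x_2)(g_t*P_{y_2})(x_1-y_1)$.

Convolution with $P_s$ does not increase the $L^q(\mathbb R)$ norm. Hence the endpoint term has $L^q$ norm at most $2\|g_t'\|_{L^q(\mathbb R)}\|g_t\|_{L^q(\mathbb R)}$. By Minkowski's inequality, each integral term has $L^q$ norm at most
$$2\,\|g_t^{(i)}\|_{L^q(\mathbb R)}\int_0^\infty\|g_t^{(m)}\|_{L^q(z,\infty)}\,dz<\infty$$
for some $i\le1$ and $m\le2$. These bounds do not depend on $y$. The power of $t$ follows from the scaling $k_t(x,y)=t^{-1}k_1(x/\sqrt t,y/\sqrt t)$.

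Continuity holds because $g_t$ and its derivatives depend continuously on $t$ in $L^q(\mathbb R)$, and $s$ ranges over a bounded interval. ∎

**Lemma 2.** *For $\mu\in M$ and $f\in L^1\cap L^4$,*
$$W_t\mu=\int k_t(\cdot,y)\,\mu(dy),\qquad N_tf=\int\nabla_yk_t(\cdot,y)\cdot f(y)\,dy .$$
*For $1\le q\le\infty$, both are continuous in $t>0$ with values in $L^q$, and*
$$\|W_t\mu\|_q\le Ct^{1/q-1}\|\mu\|,\qquad \|N_tf\|_q\le Ct^{1/q-3/2}\|f\|_1 .\tag{7}$$

*Proof.* Fix $\varphi\in C_c^\infty(H)$ and let $w(t)=S(t)\nabla^\perp\varphi$. For every $1<r<\infty$,
$$w\in C^1([0,\infty);L^r)\cap C([0,\infty);W^{2,r}\cap W_0^{1,r}).$$
We have $w=\nabla^\perp\psi$, where $\psi(y,t)=\int_0^{y_2}w_1(y_1,z,t)\,dz$.

Let a hat denote the Fourier transform in the first variable. For a field $h$, put $Jh=\hat h_1+i\operatorname{sgn}(\xi)\hat h_2$. If $h\in L^2$ is divergence-free and curl-free, then $\partial_2Jh=|\xi|Jh$, and square integrability forces $Jh=0$. This applies to $h=\partial_tw-\Delta w$.

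Thus $Jw=(\partial_2+|\xi|)\hat\psi$ is the transform of an $L^2$ solution of the Dirichlet heat equation, with initial value $(\partial_2+|\xi|)\hat\varphi$. After one integration by parts, this says
$$(\partial_z+|\xi|)\hat\psi(\xi,z,t)=e^{-t\xi^2}\int_0^\infty\big[(|\xi|-\partial_a)d_t(a,z)\big]\,\hat\varphi(\xi,a)\,da .$$
Now $-\partial_ad_t=\partial_zd_t+2g_t'(a+z)$, and both $\hat\psi$ and $d_t$ vanish at $z=0$. Solving the ODE in $z$ gives
$$\hat\psi(\xi,y_2,t)=e^{-t\xi^2}\int_0^\infty\Big[d_t(a,y_2)+2\int_0^{y_2}e^{-s|\xi|}g_t'(a+y_2-s)\,ds\Big]\hat\varphi(\xi,a)\,da .$$
Since $e^{-t\xi^2-s|\xi|}$ is the transform of the even function $g_t*P_s$, we obtain
$$\psi(y,t)=\int k_t(x,y)\varphi(x)\,dx .$$

In particular $\psi(t)$ is bounded, by Lemma 1, and it vanishes on $\partial H$. Duality and (4) give
$$\langle W_t\mu,\varphi\rangle=\langle K\mu,w(t)\rangle=\langle\mu,\psi(t)\rangle,\qquad \langle N_tf,\varphi\rangle=-\langle f^\perp,w(t)\rangle=\langle f,\nabla\psi(t)\rangle .$$
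These are the two formulas. The remaining assertions follow from Lemma 1, by Minkowski's inequality and dominated convergence. ∎

**Lemma 3.** *As $t\to0$:*

*(a) if $\mu$ has no atoms, then $t^{1-1/q}\|W_t\mu\|_q\to0$ for $1<q\le\infty$;*

*(b) if $\mu\in L^1$ and $b=0$, then $W_t\mu\to\mu$ in $L^1$.*

*Proof.* (a) By interpolation with the $L^1$ bound in (7), it suffices to treat $q=\infty$. Split the integral in (6) at $s=y_2/2$ and use $g_t*P_s\le\min\{g_t(0),1/(\pi s)\}$. For fixed $y\in H$ this gives
$$t\|R_t(\cdot,y)\|_\infty\le2t\,g_t(0)\Big(g_t(y_2/2)+\frac2{\pi y_2}\Big)\longrightarrow0 .$$
Take any sequences $t_n\to0$ and $x_n\in H$. Along a subsequence, $x_n$ converges to some $\bar x\in\overline H\cup\{\infty\}$. The functions $y\mapsto t_nk_{t_n}(x_n,y)$ are uniformly bounded and tend to zero at every $y\ne\bar x$. Since $\mu$ has no atoms, dominated convergence gives $t_nW_{t_n}\mu(x_n)\to0$. This proves (a).

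(b) The Dirichlet heat flow of $\mu$ converges to $\mu$ in $L^1$, so only $R_t$ needs attention. For $z\ge0$ put
$$b_z=\int_z^\infty P_{y_2-z}*\mu(\cdot,y_2)\,dy_2 .$$
Then $\|b_z\|_{L^1(\mathbb R)}\le\|\mu\|$. By dominated convergence, $b_z\to b_0=b=0$ in $L^1(\mathbb R)$ as $z\to0$. Substituting $z=y_2-s$ in (6),
$$\int R_t(x,y)\mu(y)\,dy=-2\int_0^\infty g_t'(x_2+z)\,(g_t*b_z)(x_1)\,dz .$$
The $L^1$ norm of this function is at most $2\int_0^\infty g_t(z)\|b_z\|_{L^1(\mathbb R)}\,dz$, which tends to zero. ∎

## 4. Existence

Let $Z=L^{4/3}\cap L^\infty$. For $0<T\le\infty$, let $X_T$ be the Banach space of continuous maps $\omega:(0,T]\to Z$ with
$$|\omega|_T=\sup_{0<t\le T}\big(t^{1/4}\|\omega(t)\|_{4/3}+t\|\omega(t)\|_\infty\big)<\infty .$$
For $\omega,\zeta\in X_T$, Hölder's inequality and (3) give
$$\begin{gathered}t^{1/2}\|\omega\|_2+t^{1/4}\|K\omega\|_4+t^{1/2}\|K\omega\|_\infty\le C|\omega|_T,\\ \|\omega K\zeta\|_r\le Ct^{1/r-3/2}|\omega|_T|\zeta|_T\qquad(1\le r\le4).\end{gathered}\tag{8}$$

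Put $B(\omega,\zeta)(t)=\int_0^tN_{t-s}(\omega K\zeta)(s)\,ds$. We estimate it by (5), (7) and (8), omitting the factor $C|\omega|_T|\zeta|_T$. For $q=1$ and $q=4/3$, its $L^q$ norm is at most
$$\int_0^t(t-s)^{1/q-3/2}s^{-1/2}\,ds=Ct^{1/q-1}.$$
Its $L^\infty$ norm is at most
$$\int_0^{t/2}(t-s)^{-3/2}s^{-1/2}\,ds+\int_{t/2}^t(t-s)^{-3/4}s^{-5/4}\,ds=Ct^{-1}.$$
The substitution $s=t\theta$ and dominated convergence show that $B(\omega,\zeta)$ is continuous in $t>0$ in all three norms. Hence $B(\omega,\zeta)\in X_T$ and
$$|B(\omega,\zeta)|_T+\sup_{0<t\le T}\|B(\omega,\zeta)(t)\|_1\le C_0|\omega|_T|\zeta|_T .\tag{9}$$

By (B), the vorticity of any solution lies in $X_T$. The converse is the following.

**Lemma 4.** *If $\omega\in X_T$ satisfies (2), then $(\omega,K\omega)$ is a solution on $[0,T]$.*

*Proof.* By Lemma 2 and (9), $\omega$ is bounded and continuous from $(0,T]$ to $L^1$. Interpolation and (3) give (B), and all of (A) except continuity at $t=0$.

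Set
$$F=\omega u^\perp,\qquad U(t)=S(t)u_0,\qquad v(t)=-\int_0^tS(t-s)\mathbb PF(s)\,ds .$$
By (8), $\|F(s)\|_{4/3}\le C_*s^{-3/4}$. So by (5) the integral converges in $W_0^{1,4/3}\cap L^{4/3}_\sigma$. Equation (2) says that $\operatorname{curl}(U+v)=\omega$. Since fields are determined by their curl,
$$u=U+v,\qquad U(t)=KW_t\mu,\qquad \|v(t)\|_{4/3}\le C_*t^{1/4}.\tag{10}$$
This proves (1), because $u\cdot\nabla u-F=\nabla|u|^2/2$ is a gradient in $L^{4/3}$.

By (10) and the strong continuity of $S(t)$, we have $u(t)\to u_0$ in $L^{4/3}+L^4$ as $t\to0$. For $t>0$, both $U(t)$ and $v(t)$ have zero trace. Hence, for every $\varphi\in C_c^\infty(\overline H)$, (4) gives
$$\langle\omega(t),\varphi\rangle=\langle u(t),\nabla^\perp\varphi\rangle\longrightarrow\langle u_0,\nabla^\perp\varphi\rangle=\langle\tilde\mu,\varphi\rangle .$$
Test functions are dense in the preduals $C_0(\overline H)$ and $L^{2,1}$. With the uniform bounds, this gives weak-$*$ continuity of $\omega$ and $u$ at $t=0$. ∎

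**Construction of the solution.** Let $\varepsilon(T)$ be the $X_T$ norm of $t\mapsto W_t\mu$. By (7) and Lemma 3(a),
$$\varepsilon(\infty)\le C\|\mu\|,\qquad \lim_{T\to0}\varepsilon(T)\le C\|\mu_{\rm pp}\| .$$
Fix an absolute constant $\varepsilon_0\in(0,1/(8C_0)]$, subject to one more restriction in Section 5. Choose $\delta$ with $C\delta<\varepsilon_0$. Then $\varepsilon(T_0)\le\varepsilon_0$ for some $T_0>0$ in case (i), and for $T_0=\infty$ in case (ii).

By (9), the map $\omega\mapsto W_t\mu+B(\omega,\omega)$ preserves the closed ball of radius $2\varepsilon(T_0)$ in $X_{T_0}$, and is $\frac12$-Lipschitz there. The same holds on every shorter interval. The iterates starting from $0$ therefore converge to a fixed point $\bar\omega$ with
$$|\bar\omega|_\tau\le2\varepsilon(\tau)\qquad(0<\tau\le T_0).\tag{11}$$
By Lemma 4, $(\bar\omega,K\bar\omega)$ is a solution on $[0,T_0]$.

If $\mu$ has no atoms, then $|\bar\omega|_\tau\to0$ as $\tau\to0$. Interpolation with the $L^1$ bound, and (3), show that all the maps in (B) tend to zero. If moreover $\mu\in L^1$ and $b=0$, then (9) and Lemma 3(b) give
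$$\|\bar\omega(t)-\mu\|_1\le\|W_t\mu-\mu\|_1+4C_0\varepsilon(t)^2\longrightarrow0 .$$
By (3), $K\bar\omega(t)\to u_0$ in $L^{2,\infty}$.

## 5. Uniqueness in the whole class

A competing solution need not be small in $X_T$. However, its enstrophy is automatically small on average in $\log t$, and this will be enough.

**Lemma 5.** *Every solution on $[0,T]$ satisfies*
$$\int_s^t\|\omega(\tau)\|_2^2\,d\tau\le C_*+\int_s^t\|W_\tau\mu\|_2^2\,d\tau\qquad(0<s<t\le T).$$

*Proof.* Let $F,U,v$ be as in Lemma 4. Consider the renormalized energy
$$E=\tfrac12\int_H(|u|^2-|U|^2)\,dx=\tfrac12\langle v,u+U\rangle=\tfrac12\|v\|_2^2+\langle v,U\rangle .$$
By (8) and (10), $|E|\le\|v\|_{4/3}\|u+U\|_4\le C_*$ on $(0,T]$.

For $t>0$ we have $v(t)\in L^{4/3}_\sigma\cap L^4\subset L^2_\sigma$, and $F$ is continuous with values in $L^2$. So, from any positive time on, $v$ is the $L^2$ solution of the linear Stokes system with force $-F$. It satisfies the usual energy equality
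$$\tfrac12\tfrac{d}{dt}\|v\|_2^2=-\|\nabla v\|_2^2-\langle F,v\rangle .\tag{12}$$

By duality, $\langle v(t),U(t)\rangle=-\int_0^t\langle F(s),U(2t-s)\rangle\,ds$. For positive times $U$ is $C^1$ with values in $L^4_\sigma$, and $U'(2t-s)=S(t-s)\mathbb P\Delta U(t)$. Differentiating, and using $v(t)\in W_0^{1,4/3}\cap L^{4/3}_\sigma$, we get
$$\tfrac{d}{dt}\langle v,U\rangle=-\langle F,U\rangle+2\langle v,\Delta U\rangle=-\langle F,U\rangle-2\langle\nabla v,\nabla U\rangle .$$
Add this to (12). Since $F\cdot(U+v)=\omega\,u^\perp\cdot u=0$, the result is
$$E'=\|\nabla U\|_2^2-\|\nabla u\|_2^2=\|W_t\mu\|_2^2-\|\omega\|_2^2 .$$
Integrate, and use that $E$ is bounded. ∎

Let $(\omega,u)$ and $(\bar\omega,\bar u)$ be solutions on a finite interval $[0,T]$. Assume for the moment that $\bar\omega$ agrees near $t=0$ with the solution of Section 4. Put
$$\lambda(t)=\|\omega(t)\|_2+\|\bar u(t)\|_\infty .$$
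For small $\tau$, (8) and (11) give $\|W_\tau\mu\|_2^2+\|\bar u(\tau)\|_\infty^2\le C\varepsilon_0^2/\tau$. Lemma 5 therefore yields
$$\int_s^t\lambda^2\le C_*+C_1\varepsilon_0^2\log(t/s)\qquad(0<s<t\le T).\tag{13}$$
The point is that $C_1$ does not depend on $\omega$.

Let $\phi=\|\omega u-\bar\omega\bar u\|_{4/3}$ and $\Phi(t)=\|\phi\|_{L^{6/5}(0,t)}$. By (8), $\phi(t)\le C_*t^{-3/4}$, so $\Phi(t)\le C_*t^{1/12}$. Since
$$\omega u-\bar\omega\bar u=\omega K(\omega-\bar\omega)+(\omega-\bar\omega)\bar u,$$
we obtain from (3), (2) and (5) that
$$\phi\le C\lambda\,\|\omega-\bar\omega\|_{4/3},\qquad \|(\omega-\bar\omega)(t)\|_{4/3}\le C\int_0^t(t-s)^{-1/2}\phi(s)\,ds .$$
By HLS, the $L^3(0,t)$ norm of $\|\omega-\bar\omega\|_{4/3}$ is at most $C\Phi(t)$. Hölder's inequality on $(s,t)$ then gives
$$\Phi(t)\le\Phi(s)+C_2\|\lambda\|_{L^2(s,t)}\Phi(t).$$

Thus $\Phi$ at most doubles across any interval on which $\int\lambda^2\le1/(4C_2^2)$. The interval $(s,t)$ splits into at most $1+4C_2^2\int_s^t\lambda^2$ such intervals. By (13),
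$$\Phi(t)\le2\exp\Big(4C_2^2\int_s^t\lambda^2\Big)\Phi(s)\le C_*\,(t/s)^{4C_1C_2^2\varepsilon_0^2}\,s^{1/12}.$$
We require $4C_1C_2^2\varepsilon_0^2<1/12$. Letting $s\to0$ gives $\Phi=0$, and hence $\omega=\bar\omega$.

Applied on a short interval, this shows that every solution agrees near $t=0$ with that of Section 4. The temporary assumption on $\bar\omega$ therefore always holds, and uniqueness follows on every interval. This completes the proof of (ii), and of (i) for $T\le T_0$.

## 6. Global continuation

In case (i), let $T^*$ be the supremum of the times of existence. By uniqueness there is a single solution on $[0,T^*)$. Suppose that $T^*<\infty$.

**Step 1: an energy bound.** Since $F\cdot v=\omega\,U^\perp\cdot v$ and $\|\omega\|_2=\|\nabla u\|_2$, (12) gives
$$\tfrac12\tfrac d{dt}\|v\|_2^2+\|\nabla v\|_2^2\le\big(\|\nabla v\|_2+\|\nabla U\|_2\big)\|U\|_\infty\|v\|_2 .$$
The norms $\|\nabla U\|_2$, $\|U\|_4$ and $\|U\|_\infty$ are bounded on $I=[T^*/2,T^*)$. Young's and Gronwall's inequalities give $v\in L^\infty(I;L^2)$ and $\nabla v\in L^2(I;L^2)$. By Ladyzhenskaya's inequality, $u\in L^4(I;L^4)$.

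**Step 2: the norm $n(t)=\|\omega(t)\|_Z$ stays bounded.** By (5) and (7),
$$\|N_t(\omega u)\|_Z\le Ct^{-3/4}\|u\|_4\|\omega\|_Z .\tag{14}$$
For $t_0\in I$ and $t\ge t_0$, write (2) as
$$\omega(t)=h_{t_0}(t)+\int_{t_0}^tN_{t-s}(\omega K\omega)\,ds,\qquad h_{t_0}(t)=W_t\mu+\int_0^{t_0}N_{t-s}(\omega u)\,ds .\tag{15}$$
The map $h_{t_0}:[t_0,T^*+1]\to Z$ is continuous: use (7) for $s<t_0/2$ and (14) for $s>t_0/2$. Hence
$$n(t)\le C_*+C\int_{t_0}^t(t-s)^{-3/4}\|u(s)\|_4\,n(s)\,ds\qquad(t_0\le t<T^*).\tag{16}$$
HLS from $L^3$ to $L^{12}$ and Hölder's inequality give
$$\|n\|_{L^{12}(t_0,t)}\le C_*+C\|u\|_{L^4(t_0,T^*;L^4)}\|n\|_{L^{12}(t_0,t)} .$$
Fix $t_0$ so close to $T^*$ that the last term can be absorbed. Then $n\in L^{12}(t_0,T^*)$, so $\|u\|_4\,n\le Cn^2\in L^6(t_0,T^*)$. Since $s^{-3/4}\in L^{6/5}(0,T^*)$, (16) shows that $n$ is bounded on $[t_0,T^*)$.

**Step 3: continuation.** By Step 2 and (14), the maps $h_{t_1}$ are bounded in $C([t_1,T^*+1];Z)$ uniformly for $t_1\in[t_0,T^*)$. Consider (15) with $t_1$ in place of $t_0$, as an equation in $C([t_1,t_1+\tau];Z)$. By (14) and (3), its bilinear term has norm at most $C\tau^{1/4}$. The contraction principle solves it for some $\tau\in(0,1]$ independent of $t_1$.

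Take $t_1>T^*-\tau$. Since $h_{t_1}(t_1)=\omega(t_1)$, this extends $\omega$ to an element of $X_{t_1+\tau}$ satisfying (2). By Lemma 4 the extension is a solution, which contradicts the definition of $T^*$. Hence $T^*=\infty$, and the theorem is proved. ∎
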